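\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\PP}{\mathfrak{P}_n}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Long runs under point conditioning:\\ the exact error and the optimal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broniatowski and Caron approximated the law of the first $k$ summands of a random walk of length $n$, conditioned on its end value, by an adaptive tilting scheme. We show that the total variation error of this scheme is $\kappa(k/n)/(n-k)+O((n-k)^{-3/2})$, with an explicit positive function $\kappa$. Hence the scheme is consistent if and only if $n-k\to\infty$. We then find, with its constant, the smallest error of any scheme which reweights each summand by the exponential of a polynomial of given degree. Finally we construct schemes whose chi-square error is smaller than any given power of $1/(n-k)$. The results cover the central, moderate and large deviation zones. For log-concave summands they hold at every level, with universal constants.
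\end{abstract}

\section{Introduction and notation}

\subsection{Context and scope}

Let $X_1,\dots,X_n$ be independent real random variables with density $p$, and let $\pp_n$ be the density of the run $X_1^k=(X_1,\dots,X_k)$ given $X_1+\dots+X_n=na$. We ask how well $\pp_n$ can be approximated by an explicit density that is simulated one coordinate at a time, when $k$ may be close to $n$.

For short runs the Gibbs conditional principle applies: the summands are nearly independent, with a tilted density. Diaconis and Freedman \cite{DF} showed that the total variation error is then asymptotic to $(2\pi e)^{-1/2}k/n$ when $k\to\infty$ and $k=o(n)$, and that it does not vanish when $k$ is proportional to $n$; see also \cite{DZ}. For long runs, Broniatowski and Caron \cite{BC10}, following \cite{BR}, update the tilt after each step and add a Gaussian factor. Their Theorem 1 states that the resulting density $g_a$ satisfies
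\begin{equation}\label{old}
\pp_n=g_a\bigl(1+o_P(\epsilon_n(\log n)^2)\bigr)\quad\text{if }\epsilon_n\sqrt{n-k}\to\infty\text{ and }\epsilon_n(\log n)^2\to0,
\end{equation}
provided that $a$ is not too close to $EX_1$. This requires $n-k\gg(\log n)^4$, and the rate is $(\log n)^2/\sqrt{n-k}$ at best. In \cite{BC14} they remove the restriction on $a$, keep the rate (\ref{old}), and deduce convergence in total variation without a rate. They also point out that their method gives no bound on the chi-square distance. Caron \cite{Caron} treats random vectors. Rabenoro \cite{Rab} proves convergence in total variation for summands which are not identically distributed. Levels $a\to\infty$ are studied in \cite{BCao,BBC}, for a fixed number of summands. In rare event simulation, Blanchet, Leder and Glynn \cite{BLG} showed that state-dependent tilting gives estimators with bounded relative error.

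We prove three results. Theorem \ref{T1} replaces (\ref{old}) by an asymptotic expansion for the same density $g_a$. The error has exact order $1/(n-k)$ for all $k<n$, and we identify its leading term. The reason is that the first order errors of the individual steps telescope.

Theorem \ref{T2} concerns all schemes whose transitions are $p$ times the exponential of a polynomial of degree $D$, with arbitrary dependence on the past. It gives their smallest possible error, on the scale $(k/n)^{1/2}(n-k)^{1/2-D}$, with the exact constant and a scheme attaining it. The density $g_a$ has degree $2$ and is not optimal in its class.

Theorem \ref{T3} passes from typical paths to the entire space. For every $D$ it gives an explicit scheme $h$ such that $\pp_n\le(1+C(n-k)^{-D})h$ at every point of $\mathbb R^k$, which provides the chi-square bound missing from \cite{BC14}. A change of scheme is needed here, since the chi-square distance to $g_a$ is infinite for exponential summands.

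\subsection{Notation and hypotheses}

As in \cite{BC10}, we assume that $\Phi(t):=Ee^{tX_1}$ is finite near $0$ and that some power of the characteristic function of $X_1$ is integrable. Let $\mathcal D$ be the interior of $\{\Phi<\infty\}$, and let $m,s^2,\mu_3$ be the first three derivatives of $\log\Phi$. For $a=m(t)$ with $t\in\mathcal D$, the tilted density is $\pi^a(x):=e^{tx}p(x)/\Phi(t)$. Let $q$ be the density of $(X_1-a)/s(t)$ under $\pi^a$, and $\hat q$ its characteristic function. Both $p$ and $a$ may depend on $n$. We only require that, for some integer $M\ge2$,
\begin{equation}
\int e^{|x|/M}q(x)\,dx\le M,\qquad\int|\hat q(v)|^M\,dv\le M.\tag{H}
\end{equation}

\begin{lemma}\label{LH}
(a) For a given $p$, (H) holds with a single $M$ for all $a$ in a compact subset of $m(\mathcal D)$.
(b) With a universal $M$, (H) holds for every log-concave $p$ and every $a$ in the interior of its support.
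\end{lemma}

Case (a) is the setting of \cite{BC10,BC14}. Case (b) allows $a$ to tend to infinity, or to the boundary of the support, at any speed.

Throughout, (H) is in force. The positive constants $C,c,\delta,N_0$, and those implied by $O(\cdot)$, depend only on $M$ and on the orders of the expansions and moments involved. We assume $n\ge2N_0$ and $1\le k<n$.

Let $Y_1^n$ have the conditional law $\PP$; we also write $\PP$ for the law of $Y_1^k$. From now on $E$ is expectation under $\PP$, and $E_i$ is conditional expectation given $Y_1^i$. Set
\[
S_i:=Y_1+\dots+Y_i,\qquad m_i:=\frac{na-S_i}{n-i},\qquad N_i:=n-i-1,\qquad U_i:=Y_{i+1}-m_i .
\]
By direct computation and by exchangeability,
\begin{equation}\label{mart}
m_{i+1}=m_i-U_i/N_i,\qquad E_iU_i=0 .
\end{equation}
A \emph{scheme} is a law $G$ on $\mathbb R^k$ with density $g=\prod_{i=0}^{k-1}g_i(y_{i+1}\,|\,y_1^i)$, where the $g_i$ are transition densities. We write $\dtv(\PP,G):=\sup_B|\PP(B)-G(B)|$.

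The conditional law is unchanged by tilting, and our constructions commute with tilting and with affine maps. We may therefore suppose that $p=q$ and $a=0$. These \emph{standard units} are used in all proofs and in Sections \ref{S22} and \ref{S23}. Let $q_N$ be the $N$-fold convolution of $q$, so that
\begin{equation}\label{dens}
\pp_n(y_1^k)=q(y_1)\cdots q(y_k)\,\frac{q_{n-k}(-y_1-\dots-y_k)}{q_n(0)} .
\end{equation}
Let $q^z$ be the tilt of $q$ with mean $z$, let $I$ be the Legendre transform of the cumulant generating function of $q$, and let $V(z)=1/I''(z)$ be the variance of $q^z$. Denote by $\phi_v$ the $N(0,v)$ density. Finally, $Z$ and $\xi$ are independent variables with densities $\phi_1$ and $q$, and $\gamma:=\int x^3q(x)\,dx=V'(0)$.

Section 2 contains the three theorems. Section 3 treats conditioning on a function of the summands and the range of validity of the approximation. The lemmas, and the lower bound in Theorem \ref{T2}, are proved in the Appendix.

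\section{Random walks conditioned on their sum}

\subsection{The exact error of the approximation}

We recall the scheme $G_a$ of \cite{BC10}, with density $g_a$. Its first transition is $g_0=\pi^a$. For $i\ge1$ solve $m(t_i)=m_i$ and set
\begin{equation}\label{BC}
g_i(x\,|\,y_1^i)\propto p(x)\,\phi_\alpha(x-a-\alpha\beta),\qquad
\alpha=s^2(t_i)N_i,\qquad\beta=t_i+\frac{\mu_3(t_i)}{2s^4(t_i)N_i}.
\end{equation}
When $m_i\notin m(\mathcal D)$, any density may be used as $g_i$. For $\theta\in[0,1]$ define
\[
\Xi_\theta(z,y):=\theta(1-z^2)+(1-\theta)(1+\gamma y-y^2),\qquad
\kappa(\theta):=\tfrac14E|\Xi_\theta(Z,\xi)|.
\]
With $s^2$ the variance of $\pi^a$, let $\bar Y_1:=(Y_1-a)/s$ and $Z_{n,k}:=(S_k-ka)/(s\sqrt{k(n-k)/n})$.

\begin{theorem}\label{T1}
(i) For all $1\le k<n$,
\[
\dtv(\PP,G_a)=\frac{\kappa(k/n)}{n-k}+O\bigl((n-k)^{-3/2}\bigr)
\quad\text{and}\quad
\frac c{n-k}\le\dtv(\PP,G_a)\le\frac C{n-k}.
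\]
In particular, the distance tends to $0$ if and only if $n-k\to\infty$.

(ii) If $n-k\to\infty$, then
\[
\pp_n(Y_1^k)=g_a(Y_1^k)\left(1+\frac{\Xi_{k/n}(Z_{n,k},\bar Y_1)}{2(n-k)}+O_P\bigl((n-k)^{-3/2}\bigr)\right),
\]
whether $Y_1^k$ is sampled from $\PP$ or from $G_a$.
\end{theorem}

The proof rests on three lemmas. They use the saddlepoint expansion of Daniels \cite{Daniels}, which Appendix A establishes uniformly under (H): for $D\ge0$, $N\ge N_0$ and $|z|\le2\delta$,
\begin{equation}\label{saddle}
\log q_N(Nz)=-NI(z)-\tfrac12\log(2\pi N)+\sum_{j=0}^{D}\frac{c_j(z)}{N^j}+O(N^{-D-1}).
\end{equation}
Here $c_0=-\frac12\log V$, and for $j\ge1$, $c_j(z)$ is a universal polynomial in the standardized cumulants of $q^z$. For $j\ge1$ put
\[
P_j(z;u):=b_j(z)u^{j+1}+\sum_{l=1}^{j}\frac{c_{j-l}^{(l)}(z)}{l!}(-u)^l,\qquad
b_j:=\frac{(-1)^jI^{(j+1)}}{(j+1)!}.
\]
In particular $P_1(z;u)=(V'(z)u-u^2)/(2V(z))$. In a transition density we always write $u=x-m_i$.

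\begin{lemma}\label{Lker}
Let $N=N_i\ge N_0$ and $|m_i|\le\delta$. Given $Y_1^i$, the variable $Y_{i+1}$ has a density $p_i(x)\propto q^{m_i}(x)e^{\Psi_i(u)}$, where $\Psi_i\le C$ and, for each $D\ge0$,
\[
\Psi_i(u)=\sum_{j=1}^D\frac{P_j(m_i;u)}{N^j}+O\left(\frac{(1+|u|)^{D+2}}{N^{D+1}}\right)\qquad\text{for }|u|\le N^{1/4}.
\]
Moreover $p_i\le Cq^{m_i}$ and, for each $l\ge0$,
\begin{equation}\label{close}
\int(1+|x|)^l\,|p_i(x)-q(x)|\,dx\le C(|m_i|+1/N).
\end{equation}
\end{lemma}

\begin{lemma}\label{Lmom}
Let $A_i:=\{|m_i|\le\delta,\ |U_i|\le N_i^{1/4}\}$. For $0\le i<k$ and each $l\ge2$,
\[
E|m_i|^l\le CN_i^{-l/2},\qquad E|U_i|^l\le C,\qquad\PP(A_i^c)\le Ce^{-cN_i^{1/4}} .
\]
If $|F(z,y)|\le1+z^2$, then $|EF(Z_{n,k},Y_1)-EF(Z,\xi)|\le C\min(k,n-k)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{Lcomp}
Let $n-k\ge N_0$. Let $G$ be a scheme such that $g_i(x)\propto q^{m_i}(x)e^{\Theta_i(u)}$ whenever $|m_i|\le\delta$, where $-\infty\le\Theta_i\le C$ everywhere and $\Theta_i\ge-C$ for $|u|\le N_i^{1/4}$. Set
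\[
\Delta_i:=(\Psi_i-\Theta_i)(U_i)\mathbf 1_{A_i},\qquad
T:=\sum_{i<k}(\Delta_i-E_i\Delta_i),\qquad W:=\log\frac{\pp_n}{g}(Y_1^k).
\]
Then
\[
E\min(|W-T|,1)+\bigl|\dtv(\PP,G)-\tfrac12E|T|\bigr|\le C\sum_{i<k}\bigl(E\Delta_i^2+e^{-cN_i^{1/4}}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\theta=k/n$ and $\varepsilon=1/(n-k)$, and suppose first that $n-k\ge N_0$. Since $V'=\mu_3/s^2$, expanding $x^2=(u+m_i)^2$ in (\ref{BC}) shows that Lemma \ref{Lcomp} applies with $\Theta_0=0$ and
\[
\Theta_i(u)=\frac{P_1(m_i;u)}{N_i}-\frac{m_iu}{V(m_i)N_i},\qquad i\ge1 .
\]
Use Lemma \ref{Lker} with $D=1$, together with $V(z)=1+O(|z|)$. For $i\ge1$, on $A_i$,
\[
\Delta_i=\frac{m_iU_i}{N_i}+O\left(\frac{m_i^2|U_i|}{N_i}+\frac{(1+|U_i|)^3}{N_i^2}\right).
\]
By Lemma \ref{Lmom} and the Cauchy--Schwarz inequality, $E(\Delta_i-m_iU_i/N_i)^2\le CN_i^{-4}$ and $E\Delta_i^2\le CN_i^{-3}$. In the same way $\Delta_0=P_1(0;Y_1)/n+O_{L^2}(n^{-2})$, and $EP_1(0;Y_1)=-\frac12+O(1/n)$ by (\ref{close}). Thus the bound in Lemma \ref{Lcomp} is $O(\varepsilon^2)$. Since $E_iU_i=0$ and martingale differences are orthogonal,
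\[
T=\frac{1+\gamma Y_1-Y_1^2}{2n}+\sum_{i=1}^{k-1}\frac{m_iU_i}{N_i}+O_{L^2}(\varepsilon^{3/2}).
\]

The sum telescopes. Squaring the first identity in (\ref{mart}) and using $m_0=0$ gives
\[
\sum_{i=1}^{k-1}\frac{m_iU_i}{N_i}=\frac12\sum_{i=0}^{k-1}\frac{U_i^2}{N_i^2}-\frac{m_k^2}2 .
\]
The martingale $\sum(U_i^2-E_iU_i^2)/N_i^2$ is $O_{L^2}(\varepsilon^{3/2})$. By (\ref{close}) and Lemma \ref{Lmom}, $E|E_iU_i^2-1|\le CN_i^{-1/2}$. Finally $\sum N_i^{-2}=\theta\varepsilon+O(\varepsilon^2)$, $m_k^2=\theta\varepsilon Z_{n,k}^2$ and $1/n=(1-\theta)\varepsilon$. Therefore
\begin{equation}\label{Texp}
T=\tfrac12\varepsilon\,\Xi_\theta(Z_{n,k},Y_1)+O_{L^1}(\varepsilon^{3/2}).
\end{equation}
Lemma \ref{Lcomp} now gives (ii) under $\PP$, and
\[
\dtv(\PP,G_a)=\tfrac14\varepsilon\,E|\Xi_\theta(Z_{n,k},Y_1)|+O(\varepsilon^{3/2}).
\]
This tends to $0$ with $\varepsilon$, so (ii) also holds under $G_a$.

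Let $B(y):=(1-\theta)(1+\gamma y-y^2)$. Apply the last part of Lemma \ref{Lmom} to $F=(|\Xi_\theta|-|B|)/\theta$, and apply (\ref{close}) with $i=0$ to $|B|$. This yields
\[
\bigl|E|\Xi_\theta(Z_{n,k},Y_1)|-4\kappa(\theta)\bigr|\le C\theta\min(k,n-k)^{-1/2}+C/n\le C\varepsilon^{1/2},
\]
which proves the expansion in (i). For $n-k<N_0$ the expansion is trivial.

The two terms of $\Xi_\theta(Z,\xi)$ are independent and centered. By Jensen's inequality and Lemma \ref{Lunif}(c),
\[
4\kappa(\theta)\ge\max\bigl(\theta E|1-Z^2|,\ (1-\theta)E|1+\gamma\xi-\xi^2|\bigr)\ge c .
\]
Also $\kappa\le C$. After enlarging $N_0$, the lower bound in (i) follows for $n-k\ge N_0$. For longer runs, the distance is at least the distance between the laws of the first $n-N_0$ coordinates, hence at least $c/N_0$.
\end{proof}

\begin{remark}
If $k/n\to1$ and $n-k\to\infty$, then $(n-k)(\pp_n/g_a-1)$ converges in law to $(1-Z^2)/2$, and the distance is asymptotic to $(2\pi e)^{-1/2}/(n-k)$. Neither limit depends on $p$ or $a$. Since $\kappa>0$, the scheme (\ref{BC}) is not exact for Gaussian summands, contrary to Remark 2 of \cite{BC10}.
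\end{remark}

\begin{remark}
Formula (\ref{BC}) is that of Section 3 of \cite{BC10}. In Section 2 of that paper $\beta$ is printed with $s^2$ in place of $s^4$, which we read as a misprint. Taken literally, it adds to $\Theta_i$ a term $O(1)u/N_i$. In case (a) of Lemma \ref{LH}, Lemma \ref{Lcomp} then gives the bound $C(n-k)^{-1/2}$, which still improves on (\ref{old}).
\end{remark}

\subsection{The best approximation of a given degree}\label{S22}

Fix $D\ge1$. A scheme has \emph{degree $D$} if each transition is of the form
\[
g_i(x\,|\,y_1^i)=q(x)e^{Q(x)}\mathbf 1_B(x),
\]
where $Q$ is a polynomial of degree at most $D$ and $B$ is a Borel set. Both may depend in any measurable way on $n$, $k$, $i$ and $y_1^i$. Let $\mathcal G_D$ be the set of these schemes. Adaptive tilting has degree $1$, and (\ref{BC}) has degree $2$.

Let $\varpi$ be the monic orthogonal polynomial of degree $D+1$ for $q$. Its coefficients are bounded, by Lemma \ref{Lunif}(c) and the inequality $\int\varpi^2q\le\int x^{2D+2}q$. Set
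\[
\sigma_D:=\frac{|I^{(D+1)}(0)|}{(D+1)!}\Bigl(\int\varpi^2q\Bigr)^{1/2},\qquad
\rho_D:=\Bigl(\sum_{N=n-k}^{n-1}N^{-2D}\Bigr)^{1/2}\asymp\sqrt{\frac kn}\,(n-k)^{1/2-D}.
\]
Define $G^{(D)}\in\mathcal G_D$ as follows. If $N=N_i\ge N_0$ and $|m_i|\le\delta$, take
\begin{equation}\label{opt}
g_i(x)\propto q^{m_i}(x)\exp\Bigl(\sum_{j=1}^D\frac{P_j(m_i;u)}{N^j}-\frac{b_D(m_i)\varpi(u)}{N^D}\Bigr)\mathbf 1_{|u|\le N^{1/4}} .
\end{equation}
The terms in $u^{D+1}$ cancel. Otherwise take $g_i=q$.

\begin{theorem}\label{T2}
(i) For all $1\le k<n$, $\dtv(\PP,G^{(D)})\le C\rho_D$.

(ii) As $\min(k,n-k)\to\infty$, uniformly under (H), both $\dtv(\PP,G^{(D)})$ and $\inf_{G\in\mathcal G_D}\dtv(\PP,G)$ are equal to
\[
\Bigl(\frac{\sigma_D}{\sqrt{2\pi}}+o(1)\Bigr)\rho_D .
\]
\end{theorem}

\begin{proof}
We may assume $n-k\ge N_0$. The exponent in (\ref{opt}) is bounded for $|u|\le N^{1/4}$, so Lemma \ref{Lcomp} applies. By Lemma \ref{Lker}, on $A_i$,
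\[
N_i^D\Delta_i=b_D(m_i)\varpi(U_i)+O\bigl((1+|U_i|)^{D+2}/N_i\bigr).
\]
Hence $E\Delta_i^2\le CN_i^{-2D}$. It follows that $ET^2\le C\rho_D^2$ and $\dtv(\PP,G^{(D)})=\frac12E|T|+O(\rho_D^2)$, which proves (i).

The weights $w_i:=N_i^{-2D}/\rho_D^2$ sum to $1$, and $\max_iw_i\le C/\min(k,n-k)$. By (\ref{close}),
\[
N_i^{2D}\operatorname{Var}(\Delta_i\,|\,Y_1^i)=\sigma_D^2+O(|m_i|+1/N_i),\qquad E_i\Delta_i^4\le CN_i^{-4D};
\]
both relations are trivial when $|m_i|>\delta$. So the sum of the conditional variances of the increments of $T/\rho_D$ is $\sigma_D^2+o(1)$ in $L^1$, and the sum of their fourth moments tends to $0$. Along any sequence for which $\sigma_D$ has a limit $\sigma$, the martingale central limit theorem \cite[Chapter 3]{HH} shows that $T/\rho_D$ converges in law to $N(0,\sigma^2)$. The second moments being bounded, $E|T|/\rho_D=\sigma_D\sqrt{2/\pi}+o(1)$. This proves (ii) for $G^{(D)}$. The matching lower bound over $\mathcal G_D$ is proved in Appendix C.
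\end{proof}

\begin{remark}
We have $\sigma_1>0$ always, and $\sigma_2>0$ exactly when $\gamma\ne0$. For exponential summands $\sigma_D=D!$. The rate $\rho_2$ is already attained by a small change in (\ref{BC}): replace $a$ by $m_i$, and use the formula also for $i=0$. Indeed $\Theta_i=P_1(m_i;u)/N_i$ in that case, so $E\Delta_i^2\le CN_i^{-4}$. This centering appears in \cite{Rab}, and it is exact for Gaussian summands.
\end{remark}

\subsection{Approximation on the entire space}\label{S23}

Given nonnegative functions $H_N$, consider the scheme
\[
h(y_1^k):=\prod_{i=0}^{k-1}\frac{q(y_{i+1})H_{N_i}(r_{i+1})}{(q*H_{N_i})(r_i)},\qquad r_i:=-(y_1+\dots+y_i).
\]
The choice $H_N=q_N$ gives $\pp_n$. In general, (\ref{dens}) gives
\begin{equation}\label{tele}
\frac{\pp_n}{h}(y_1^k)=\frac{q_{n-k}(r_k)}{H_{n-k}(r_k)}\,\frac{H_n(0)}{q_n(0)}\,\prod_{i=0}^{k-1}\frac{(q*H_{N_i})(r_i)}{H_{N_i+1}(r_i)} .
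\end{equation}
We take for $H_N$ an Edgeworth approximation plus a small term with heavy tails, chosen so that $q*H_N\le H_{N+1}$ outside the central zone. This borrows from the defensive mixtures of \cite{Hes} and the Lyapunov inequalities of \cite{BG}. Let $\ee_{N,J}$ be the Edgeworth approximation of $q_N$ with $J$ correction terms; it depends only on the first $J+2$ cumulants of $q$.

\begin{theorem}\label{T3}
Let $D\ge1$ and $n-k\ge N_0$.

(i) With $H_N(r):=\max(\ee_{N,2D+3}(r),0)+N(N+r^2)^{-D-2}$,
\[
\pp_n\le\bigl(1+C(n-k)^{-D}\bigr)\,h\qquad\text{at every point of }\mathbb R^k .
\]
Consequently the chi-square distance $\int\pp_n^2/h-1$, the relative entropy $\int\pp_n\log(\pp_n/h)$ and the total variation distance are at most $C(n-k)^{-D}$.

(ii) Let $q$ be log-concave. Define $\log H_N(Nz)$ by the right side of (\ref{saddle}) without its remainder, for $z$ in the interior of the support of $q$, and let $H_N=0$ elsewhere. Then $|\pp_n-h|\le C(n-k)^{-D}h$ at every point of $\mathbb R^k$. Here $C$ and $N_0$ depend only on $D$.
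\end{theorem}

\begin{proof}
(i) Let $\lambda=D+2$ and $\omega_N(r)=(N+r^2)^{-\lambda}$. Lemma \ref{Lunif}(b) with $J=2\lambda-1$ gives $|q_N-\ee_{N,J}|\le CN^{-1/2}\omega_N$. As $q_N\ge0$, it follows that
\begin{equation}\label{HN}
|H_N-q_N-N\omega_N|\le CN^{-1/2}\omega_N .
\end{equation}
In particular $q_N\le H_N$ for $N\ge N_0$, and $H_n(0)\le(1+Cn^{3/2-\lambda})q_n(0)$.

We have $|\omega_N''(r)|\le C(N+r^2)^{-\lambda-1}$ and
\begin{equation}\label{peetre}
N+r^2\le2(1+x^2)\bigl(N+(r-x)^2\bigr).
\end{equation}
Since $q$ is centered and has bounded moments, Taylor's formula gives
\[
q*\omega_N\le\omega_N+C(N+r^2)^{-\lambda-1}\le\Bigl(1+\frac C{N+r^2}\Bigr)\omega_{N+1}.
\]
Use $q*q_N=q_{N+1}$, and (\ref{HN}) at $N$ and at $N+1$. For some constant $C_1$ this yields
\[
q*H_N-H_{N+1}\le\Bigl(\frac{C_1}{\sqrt N}+\frac{C_1N}{N+r^2}-1\Bigr)\omega_{N+1}.
\]
For large $N$ the right side is nonpositive when $r^2\ge2C_1N$. When $r^2<2C_1N$ it is at most $CN^{-\lambda}$, whereas $H_{N+1}\ge q_{N+1}\ge cN^{-1/2}$. Hence $q*H_N\le(1+CN^{1/2-\lambda})H_{N+1}$ on the whole line. By (\ref{tele}), $\pp_n/h\le\exp(C(n-k)^{3/2-\lambda})$, which proves (i).

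(ii) Formula (\ref{saddle}) at a point $z$ uses only (H) for the standardized version of $q^z$. By Lemma \ref{LH}(b) it therefore holds uniformly in the interior of the support; see \cite{Jensen} for uniformity results of this kind. Thus $H_N=q_N(1+O(N^{-D-1}))$ on $\mathbb R$, and $q*H_N=H_{N+1}(1+O(N^{-D-1}))$. The densities $h$ and $\pp_n$ vanish together, and elsewhere (\ref{tele}) equals $1+O((n-k)^{-D})$.
\end{proof}

\begin{remark}
No such bound holds for $g_a$. Let $p(x)=e^{-x}\mathbf 1_{x>0}$, fix $a>0$ and $n\ge4$, and put $N=n-2$. When $m_1=z$, the transition $g_1$ is the normal density with mean $a-(N-1)z$ and variance $Nz^2$, conditioned to be positive. Under $\PP$ we have $Y_2\le(N+1)z$, and on this range $g_1\le e^{-c'/z^2}$ for small $z$, with $c'=c'(n,a)>0$. On the other hand $\pp_n(y_1,y_2)$ is proportional to $(na-y_1-y_2)^{n-3}$. Hence $\int\pp_n^2/g_a=\infty$ for $k=2$, and by Jensen's inequality for every $2\le k<n$.
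\end{remark}

\section{Random walks conditioned on a function of their summands}

\subsection{Transfer of the approximations}

Let $X_1$ have density $p_X$, and suppose now that $p$ is the density of $f(X_1)$, for a real measurable function $f$. We condition on $f(X_1)+\dots+f(X_n)=na$. A scheme for $p$ with transitions $p(y)w_i(y\,|\,y_1^i)$ lifts to the scheme with transitions $p_X(x)w_i(f(x)\,|\,f(x_1),\dots,f(x_i))$. The lift of $G_a$ is the scheme of Section 3 of \cite{BC10}.

\begin{corollary}
Theorems \ref{T1}, \ref{T2} and \ref{T3} hold for the lifted schemes, with each summand replaced by its image under $f$.
\end{corollary}

\begin{proof}
With respect to $p_X^{\otimes k}$, the conditional law and the lifted scheme have densities which are functions of $(f(x_1),\dots,f(x_k))$. These functions are the densities of $\PP$ and of the original scheme with respect to $p^{\otimes k}$. So the likelihood ratio has the same values and the same laws in both problems.
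\end{proof}

\subsection{The range of validity}

In \cite{BC10} the largest admissible $k$ is chosen by a Monte Carlo rule. Theorem \ref{T1} gives an asymptotic rule in closed form: for a small total variation error $\eta$, with $n\gg1/\eta$, one should take $n-k\sim(2\pi e)^{-1/2}/\eta\approx0.242/\eta$.

As for the level, Lemma \ref{LH}(b) does not extend to all densities, and Theorem \ref{T1} can fail without (H). Let $x_0=0$ and $x_j=2^{2^j}$ for $j\ge1$, and take
\[
p\propto\sum_{j\ge0}e^{-x_j^2}\mathbf 1_{[x_j,x_j+1]},\qquad na=x_n+n/2 .
\]
This density is bounded and has all exponential moments. For large $n$ we have $n(x_{n-1}+1)<x_n$, so exactly one summand lies in $[x_n,x_n+1]$ and the others add up to at most $n/2$. Thus $\PP(Y_1\le n/2)=1-1/n$. The tilt with parameter $3x_{n-1}$ has mean at most $x_{n-1}+2<a$, so the parameter $t$ of $\pi^a$ exceeds $3x_{n-1}$. Comparing with the mass of $[x_{n-1},x_{n-1}+1]$, we get
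\[
\int_0^{n/2}\pi^a\le C\exp\bigl(x_{n-1}^2-t(x_{n-1}-n/2)\bigr)\to0 .
\]
Hence $\dtv(\PP,G_a)\to1$, even for $k=1$.

\section{Conclusion}

The accuracy of sequential approximations of long runs is governed by the number $n-k$ of summands left out. The scheme of Broniatowski and Caron has error of exact order $1/(n-k)$. When $k/n\to1$ and $\sigma_D>0$, the best scheme of degree $D$ has error of exact order $(n-k)^{1/2-D}$. Any polynomial rate can be reached on the entire space. We have not treated vector valued or non-identically distributed summands, and when $\sigma_D=0$ Theorem \ref{T2} shows only that the optimal error is $o(\rho_D)$.

\appendix

\section{Uniform estimates under (H)}

\begin{proof}[Proof of Lemma \ref{LH}]
(a) The parameter $t$ ranges over a compact subset of $\mathcal D$. There $s(t)$ is bounded above and below, and the tilts have uniformly bounded exponential moments. Choose $\eta\in(0,1]$ such that $(1+\eta)t$ also stays in a compact subset of $\mathcal D$. Choose an integer $j$ such that $|\hat p|^j$ is integrable; then $p^{*j}$ is bounded and
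\begin{equation}\label{HY}
\int\bigl(e^{tx}p^{*j}(x)\bigr)^{1+\eta}dx\le\|p^{*j}\|_\infty^\eta\,\Phi((1+\eta)t)^j .
\end{equation}
By the Hausdorff--Young inequality, $v\mapsto\Phi(t+\mathrm iv)^j$ is bounded in $L^{1+1/\eta}$. This gives (H).

(b) There are universal constants $A,B>0$ such that every log-concave density with mean $0$ and variance $1$ is at most $e^{B-A|x|}$; see \cite{KS}. Tilts of $p$ are log-concave, so this bound and Plancherel's identity give (H). The bound also shows that $\{\Phi<\infty\}$ is open, so that $m(\mathcal D)$ is the interior of the support \cite{BN}.
\end{proof}

\begin{lemma}\label{Lunif}
(a) For $|z|\le2\delta$ the tilt $q^z$ exists, $\frac12\le V(z)\le2$, and the standardized version of $q^z$ satisfies (H) with a constant depending only on $M$. Each derivative of $I$, of $V$ and of the cumulants of $q^z$ is bounded on this interval.

(b) For $J\ge0$, $N\ge N_0$ and all real $r$,
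\[
|q_N(r)-\ee_{N,J}(r)|\le CN^{-(J+2)/2}e^{-|r|/\sqrt N},\qquad\text{where }\ee_{N,0}=\phi_N .
\]

(c) If $R$ is a polynomial of degree at most $J$ and $\|R\|$ is the largest modulus of its coefficients, then $|R(\xi)|\ge c\|R\|$ with probability at least $\frac12$.
\end{lemma}

\begin{proof}
(a) In standard units, $\log\Phi$ is analytic and bounded in a complex disc whose radius depends only on $M$. Its first two derivatives at $0$ are $0$ and $1$. The inverse function theorem and Cauchy's estimates give the assertions on $z$. The integrability in (H) follows from (\ref{HY}) with $j=M$ and $\eta=1$.

(b) This is the classical nonuniform expansion \cite{BhR}; we check that its constants are uniform. First, for each $\eta>0$,
\begin{equation}\label{gap}
\sup_{|v|\ge\eta}|\hat q(v)|\le\vartheta(M,\eta)<1 .
\end{equation}
Indeed $1-|\hat q(jv)|^2\le j^2(1-|\hat q(v)|^2)$ for integers $j$, and $\hat q$ is $1$-Lipschitz. If $|\hat q(v)|$ were too close to $1$, we would have $|\hat q|\ge\frac12$ on so many disjoint intervals of length $\min(\eta,\frac14)$ that (H) would fail.

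By inversion,
\[
\sqrt N\,q_N(x\sqrt N)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\zeta=\pm1}\Phi(\zeta/\sqrt N)^Ne^{-\zeta x}\,d\zeta .
\]
We take the sign of $x$, so that $|e^{-\zeta x}|=e^{-|x|}$. In a disc $|\zeta|\le\eta$ with $\eta=\eta(M)$, write $\log\Phi(\zeta)=\zeta^2/2+\zeta^2\psi(\zeta)$, where $\psi(0)=0$, $|\psi|\le\frac14$ and each derivative of $\psi$ is bounded. For $|\zeta|\le\eta\sqrt N$, expand
\[
\Phi(\zeta/\sqrt N)^N=e^{\zeta^2/2}\exp\bigl(\zeta^2\psi(N^{-1/2}\zeta)\bigr)
\]
to order $J$ in $N^{-1/2}$. The main terms are by definition the transform of the Edgeworth approximation. On the line of integration the remainder is at most $CN^{-(J+1)/2}|\zeta|^{3J+3}e^{-|\zeta|^2/4}$. The rest of the line contributes $O(e^{-cN}e^{-|x|})$. This follows from $\Phi(\pm N^{-1/2})^N\le C$, together with (\ref{gap}) and (H) for the tilts with parameters $\pm N^{-1/2}$.

(c) Otherwise there are densities satisfying (H), and polynomials $R_j$ with $\|R_j\|=1$, such that $\{|R_j|<1/j\}$ has probability greater than $\frac12$ under the $j$-th density. Along a subsequence the densities converge weakly to a law $\nu$, and $R_j\to R\ne0$. Then $\nu(R=0)\ge\frac12$, so $\nu$ has an atom. But $|\hat\nu|^M$ is integrable by Fatou's lemma, a contradiction.
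\end{proof}

To obtain (\ref{saddle}), write $q_N(Nz)=e^{-NI(z)}q_N^z(Nz)$, where $q_N^z$ is the $N$-fold convolution of $q^z$. Apply (b) at $r=0$ to the standardized version of $q^z$, with $J=2D+1$. The terms of odd order vanish at $0$, and taking logarithms gives (\ref{saddle}). By (a), each derivative of $c_j$ is bounded for $|z|\le2\delta$.

\section{Three lemmas on the conditioned walk}

\begin{proof}[Proof of Lemma \ref{Lker}]
Put $z=m_i$. Then $p_i(x)\propto q(x)q_N(Nz-u)$, so we may take
\[
\Psi_i(u)=\log\frac{q_N^z(Nz-u)}{q_N^z(Nz)}=\log q_N(Nz-u)-\log q_N(Nz)-I'(z)u .
\]
In the first ratio, the numerator is at most $CN^{-1/2}$ and the denominator at least $cN^{-1/2}$, by Lemma \ref{Lunif}. Hence $\Psi_i\le C$. For $|u|\le N^{1/4}$, use (\ref{saddle}) at $z$ and at $z-u/N$. Expanding $I$ to order $D+1$ and $c_j$ to order $D-j$ around $z$ gives the stated formula.

The case $D=0$ gives $|\Psi_i|\le C(1+|u|)^2/N$ for $|u|\le N^{1/4}$. The complement of this window has $q^z$-measure at most $Ce^{-cN^{1/4}}$. So the normalizing constant is $1+O(1/N)$, $p_i\le Cq^z$, and $\int(1+|x|)^l|p_i-q^z|\le C/N$. Since $|I'(z)|\le2|z|$, we also have $\int(1+|x|)^l|q^z-q|\le C|z|$. This proves (\ref{close}).
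\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmom}]
By (\ref{dens}), exchangeability and Lemma \ref{Lunif}(b), any $j\le n/2$ coordinates have a joint density at most $Cq^{\otimes j}$. Up to sign, $(n-i)m_i$ is a sum of $\min(i,n-i)$ coordinates. The first three bounds therefore follow from the inequalities of Rosenthal and Bernstein for independent variables. In the same way $EZ_{n,k}^2\le C$.

Let $\nu=\min(k,n-k)$. For $\nu\le N_0$ the last claim follows from $EZ_{n,k}^2\le C$. For $\nu>N_0$, the density of $(Y_1,S_k)$ at $(y,r)$ is $q(y)q_{k-1}(r-y)q_{n-k}(-r)/q_n(0)$. Lemma \ref{Lunif}(b) with $J=0$, the mean value theorem and (\ref{peetre}) give
\[
q_{k-1}(r-y)=\phi_k(r)+O\bigl(k^{-1}(1+|y|)^5(1+r^2/k)^{-2}\bigr).
\]
Apply Lemma \ref{Lunif}(b) also to $q_{n-k}$ and $q_n$. With $v=k(n-k)/n\in[\nu/2,\nu]$ we have $\phi_k(r)\phi_{n-k}(r)/\phi_n(0)=\phi_v(r)$. So the joint density equals
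\[
q(y)\Bigl[\phi_v(r)+O\bigl(\nu^{-1}(1+|y|)^5(1+r^2/\nu)^{-2}\bigr)\Bigr].
\]
The integral of the error term against $1+r^2/v$ is $O(\nu^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
On $A_i$,
\[
\log\frac{p_i}{g_i}(Y_{i+1})=\Delta_i+\log\frac{\int q^{m_i}e^{\Theta_i}}{\int q^{m_i}e^{\Psi_i}} .
\]
As $\Theta_i$ and $\Psi_i$ are bounded above, the ratio of integrals is $E_ie^{-\Delta_i}+O(e^{-cN_i^{1/4}})$. As $\Delta_i$ is bounded, its logarithm is $-E_i\Delta_i+O(E_i\Delta_i^2+e^{-cN_i^{1/4}})$. Summing over $i$ on $\bigcap A_i$, and using Lemma \ref{Lmom} for the complement, gives the bound on $E\min(|W-T|,1)$.

Next, $\dtv(\PP,G)=E\chi(W)$ with $\chi(w)=(1-e^{-w})_+$. The function $\chi$ is $1$-Lipschitz with values in $[0,1]$, so $|\chi(W)-\chi(T)|\le\min(|W-T|,1)$. Finally $|\chi(T)-T_+|\le T^2/2$, $ET^2\le\sum E\Delta_i^2$ and $ET_+=\frac12E|T|$.
\end{proof}

\section{The lower bound in Theorem \ref{T2}}

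Write $\sigma=\sigma_D$ and $\rho=\rho_D$, and let $G\in\mathcal G_D$. Set
\[
\ell_i:=\frac{g_i}{p_i}(Y_{i+1}),\qquad L_j:=\prod_{i<j}\ell_i,\qquad d:=\dtv(\PP,G)=E(1-L_k)_+ .
\]
Under $\PP$, $(L_j)$ is a nonnegative supermartingale, so $E(1-L_j)_+\le d$ for all $j\le k$. We may assume $d\le\sigma\rho$, since otherwise there is nothing to prove.

\medskip\noindent\textbf{Step 1: the error of one transition.} We claim that for all sufficiently large $K$, with $N=N_i$,
\begin{equation}\label{one}
E_i\min\bigl(N^D|\ell_i-1|,K\bigr)^2\ge\sigma^2-CK^{-2}-C_K(|m_i|+1/N),
\end{equation}
where $C_K$ does not depend on $G$. Taking $C_K\ge\sigma^2/\delta$, we may assume $|m_i|\le\delta$.

Let $Q$ and $B$ define $g_i$, and regard $\ell_i$ as a function of $x=Y_{i+1}$. The function $\log(q^{m_i}/q)$ is affine, and $P_j$ has degree at most $D$ for $j<D$. By Lemma \ref{Lker}, for $x\in B$ and $|u|\le N^{1/4}$,
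\[
N^D\log\ell_i=R(x)+O\bigl((|m_i|+1/N)(1+|x|)^{D+2}\bigr),
\]
where $R(x)+b_D(0)x^{D+1}$ is a polynomial of degree at most $D$. The constant in $O(\cdot)$ does not depend on $Q$. For $x\notin B$ we have $\ell_i=0$. For every $\ell\ge0$, the inequality $|\ell-1|\ge1-e^{-|\log\ell|}$ gives
\[
\min(N^D|\ell-1|,K)\ge\min(N^D|\log\ell|,K)-K^2N^{-D}.
\]
Together with (\ref{close}), these facts show that the left side of (\ref{one}) is at least
\[
\int\min(|R|,K)^2q-C_K(|m_i|+1/N).
\]
Let $K\ge2\sigma$, and let $c$ be the constant of Lemma \ref{Lunif}(c). If $c\|R\|\ge2\sigma$, the integral is at least $2\sigma^2$. Otherwise $\|R\|\le C$, and the integral is at least
\[
\int R^2q-K^{-2}\int R^4q\ge\sigma^2-CK^{-2},
\]
because $\varpi$ minimizes the $L^2(q)$ norm among monic polynomials of degree $D+1$. This proves (\ref{one}).

\medskip\noindent\textbf{Step 2: accumulation of the errors.} We interpolate along the heat semigroup, as in Lindeberg-type proofs of the martingale central limit theorem \cite{Bol}. Convexity will dispose of the large increments. Fix $\eta\in(0,1)$. With the weights $w_i=N_i^{-2D}/\rho^2$, put
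\[
\Gamma_i:=\frac{L_i-1}\rho,\qquad v_i:=\eta+\sigma^2\sum_{j=i}^{k-1}w_j,\qquad F(v,x):=\int(-x-y)_+\,\phi_v(y)\,dy .
\]
The function $F(v,\cdot)$ is convex, nonincreasing and $1$-Lipschitz, and $\partial_x^2F=2\partial_vF=\phi_v(x)$. By convexity, its first order Taylor remainder is nondecreasing in the size of the increment, in each direction. Hence, for $v\ge\eta$, real $x,y$ and $b>0$,
\begin{align*}
F(v,x+y)&\ge F(v,x)+y\,\partial_xF(v,x)+\tfrac12\phi_v(x)\min(|y|,b)^2-C_\eta b^3,\\
F(v+b,x)&\le F(v,x)+\tfrac12\phi_v(x)\,b+C_\eta b^2 .
\end{align*}

The increment $\Gamma_{i+1}-\Gamma_i=L_i\sqrt{w_i}\,N_i^D(\ell_i-1)$ has nonpositive conditional mean. From (\ref{one}) and $\min(L_i,1)^2\ge1-2(1-L_i)_+$ we get
\[
E_i\min\bigl(|\Gamma_{i+1}-\Gamma_i|,K\sqrt{w_i}\bigr)^2\ge w_i(\sigma^2-\tau_i),
\]
where $\tau_i:=CK^{-2}+C_K(|m_i|+1/N_i)+2K^2(1-L_i)_+$. Apply the two inequalities for $F$ at $(v_{i+1},\Gamma_i)$, the first with $b=K\sqrt{w_i}$ and the second with $b=\sigma^2w_i$. The linear term has nonnegative conditional mean, and the terms in $\sigma^2w_i$ cancel. For $K\ge1$ this leaves
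\[
E_iF(v_{i+1},\Gamma_{i+1})-F(v_i,\Gamma_i)\ge-C_\eta\bigl(w_i\tau_i+K^3w_i^{3/2}\bigr).
\]

Now let $\min(k,n-k)\to\infty$ with $K$ and $\eta$ fixed. Then $\max w_i\to0$. Also $E\tau_i\le CK^{-2}+o(1)$ uniformly in $i$, $q$ and $G$, by Lemma \ref{Lmom} and because $d\le\sigma\rho\to0$. At the two ends, $F(v_0,0)\ge\sigma/\sqrt{2\pi}$ and $EF(v_k,\Gamma_k)\le d/\rho+\sqrt\eta$. Summing over $i$ gives
\[
\frac d\rho\ge\frac\sigma{\sqrt{2\pi}}-\sqrt\eta-\frac{C_\eta}{K^2}-o(1).
\]
Letting $K\to\infty$ and then $\eta\to0$ completes the proof of Theorem \ref{T2}.\ \rule{0.5em}{0.5em}

\end{document}
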